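# Bounds on the lifetimes of thermal excitations in disordered dipolar quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relaxation and dephasing times of strongly disordered quantum dipoles are usually estimated by counting resonances. We prove lower bounds on these times for the interacting system in its Gibbs state. For dipoles with density of states $\omega^{\gamma-1}$, the relaxation rate $1/T_1$ at low temperature $T$ is at most $T^{6\gamma-3}$ in two dimensions and $T^{3\gamma-2}$ in three. For random coupling amplitudes, the spin-echo rate $1/T_2$ in three dimensions is at most $T^{2\gamma-1}$. The bounds hold up to arbitrarily small powers of $T$. They exclude the previously proposed laws $T^{4\gamma}$ and $T^\gamma$ for $\gamma>3/2$ and $\gamma>1$ respectively. In three dimensions they reach the exponents expected from spectral diffusion.

## I. Introduction

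Dipolar interactions are expected to destabilize many-body localization at any nonzero temperature, because rare resonant pairs of dipoles couple to one another and form a bath [1–4]. At strong disorder this bath is slow. A local excitation then has a long population lifetime $T_1$ and a long echo lifetime $T_2$. For a constant density of states these times were estimated in Refs. [1,2,5], and the associated heat transport in Ref. [4].

Nandkishore and Gopalakrishnan [6] considered a general density of states $\omega^{\gamma-1}$. This covers the Shklovskii–Efros regime of the electron glass ($\gamma=1$), its Mott regime ($\gamma=2$), and random magnets without Goldstone modes ($\gamma=5$). Their finite-temperature laws appear in Table I. Like the earlier estimates, these follow from identifying a relaxation channel, and they do not control all other many-body processes.

In this paper we bound the effect of all processes together, in the model of interacting low-energy dipoles. The bounds show that the laws of Ref. [6] need correction for $\gamma=2$ and $\gamma=5$. For $\gamma=5$, for example, the relaxation rate is at most $T^{13}$ in three dimensions and $T^{27}$ in two, where $T^5$ and $T^{20}$ were proposed. To our knowledge, neither the two-dimensional relaxation bound nor the dephasing bound has been proved before.

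| Rate | $d$ | Ref. [6] | Proved upper bound | Heuristic estimate (Sec. VI) |
|---|---|---|---|---|
| $1/T_1$ | 3 | $T^{\gamma}$ | $T^{3\gamma-2}$ | $T^{3\gamma-2}$ |
| $1/T_2$ | 3 | $T^{\gamma}$ | $T^{2\gamma-1}$ | $T^{2\gamma-1}$ |
| $1/T_1$ | 2 | $T^{4\gamma}$ | $T^{6\gamma-3}$ | $T^{9\gamma-5}$ |
| $1/T_2$ | 2 | $T^{3\gamma}$ | none | $T^{6\gamma-3}$ |

*Table I. Rates for a typical dipole of frequency $\omega\sim T$.*

We emphasize that these are upper bounds on rates. We do not prove that relaxation occurs, and in two dimensions the bound falls short of the heuristic estimate.

Several of our tools have precedents. Finite-order perturbation theory with a resonance cutoff follows De Roeck and Huveneers [7]. Fractional powers of couplings, and averaging over one new site at a time, go back to Aizenman and Molchanov [8]. The use of complex site energies goes back to Lloyd [9]. Lemma 1 is related to the nonlinear Plancherel identity [10] and to determinant constraints in multistate Landau–Zener theory [11].

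Section II defines the model and states the bounds. Section III treats energy relaxation and Sec. IV treats dephasing. Section V extends the relaxation bound to slabs and to fixed polarization, and Sec. VI compares the results with resonance counting. Three estimates involving Gibbs states are proved in the Appendix.

## II. Low-energy dipoles

### A. Model

We use the interacting dipole Hamiltonian of Ref. [6], with energies measured from the unexcited state:

$$
H=\sum_i\varepsilon_in_i+\sum_{i<j}\Big[J_{ij}(\sigma_i^+\sigma_j^-+\text{h.c.})+U_{ij}n_in_j\Big],\qquad |J_{ij}|,|U_{ij}|\le \frac{J}{r_{ij}^3}. \tag{1}
$$

Here $n_i=\sigma_i^+\sigma_i^-$. As an effective low-energy theory, (1) contains the dipoles with $\varepsilon_i<\Lambda$. We allow any cutoff $\Lambda\ge2T$ for which $\Lambda/T$ grows more slowly than every power of $1/T$. For $\Lambda=T\ln^2(1/T)$, the thermal occupation of the omitted dipoles is below every power of $T$. Their virtual effects are taken to be included in the parameters of (1).

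The energies are independent, with density $\gamma\varepsilon^{\gamma-1}/\Lambda^\gamma$ and $\gamma\ge1$. The positions form a Poisson process of density $n\propto\Lambda^\gamma$ in $d=2$ or $3$ dimensions. The typical interaction and its ratio to the temperature are

$$
\mathcal E=Jn^{3/d}=T^{3\gamma/d+o(1)},\qquad g=\mathcal E/T. \tag{2}
$$

We assume $\gamma>d/3$, so that $g\to0$ as $T\to0$. This excludes only the marginal case $d=3$, $\gamma=1$. The sample is a cube whose side $L$ is at most $g^{-\alpha}$ mean spacings, where $\alpha$ is fixed but arbitrarily large.

We add a probe dipole, labeled $0$, whose energy $\omega$ is uniform on $[T,2T]$ and independent of all other parameters. Angle brackets refer to the Gibbs state $\rho\propto e^{-H/T}$ of the whole system. An overline denotes the disorder average.

### B. Lifetime bounds

**Theorem 1 (relaxation).** Let $d=2$ or $3$ and $\eta>0$. As $T\to0$,

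$$
\overline{\big\langle (n_0(t)-n_0)^2\big\rangle}\to0\quad\text{uniformly for } 0\le \mathcal Et\le g^{-6/d+\eta}.
$$

After complete relaxation this quantity would be $2\langle n_0\rangle(1-\langle n_0\rangle)$, which is of order one. Hence $1/T_1\le\mathcal Eg^{6/d-o(1)}$.

For dephasing, let $\phi=\omega+\sum_jU_{0j}n_j$ be the local field on the probe at time zero.

**Theorem 2 (dephasing).** Let $d=3$ and $\eta>0$. Let $(J_{ij},U_{ij})=(\lambda_1,\lambda_2)\,a_{ij}J/r_{ij}^3$, with fixed $|\lambda_{1,2}|\le1$ and independent amplitudes $a_{ij}$ uniform on $[-1,1]$. Consider any correlation function $\langle\sigma_0^\pm(t_1)\cdots\sigma_0^\pm(t_l)\rangle$ of fixed order, with $0\le\mathcal Et_i\le g^{-1+\eta}$. Replace each $\sigma_0^\pm(t)$ by $e^{\pm i\phi t}\sigma_0^\pm$. The disorder average of the absolute error tends to zero as $T\to0$, uniformly in the times.

A Hahn echo on the probe is a finite combination of such correlation functions, and it refocuses a static field exactly. Hence $1/T_2\le\mathcal Eg^{1-o(1)}$. Inserting (2) gives the bounds in Table I.

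### C. Geometry

From now on $n=J=1$, so that $T=1/g$, and we take $\eta<1$. We write $X\prec Y$ if, for every $\delta>0$, $X\le g^{-\delta}Y$ once $g$ is small enough. The letter $c$ denotes constants independent of $g$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms.

Link two dipoles if they are closer than $r_0=1/\ln(1/g)$, and call the connected components *clusters*. We call a configuration of positions *regular* if:

1. The probe forms a cluster by itself, and every cluster has at most $m=c\ln(1/g)/\ln\ln(1/g)$ dipoles.
2. The number $N$ of dipoles and the inverse of their smallest separation are bounded by a fixed power of $1/g$.
3. The sum $\sum r_{0j}^{-d}r_{jk}^{-d}$ over distinct $j,k\ne0$ is at most $\ln^3(1/g)$.

These conditions hold with probability tending to one. For the first, counting spanning trees bounds the mean number of connected $m$-tuples by $L^d(c'r_0^d)^{m-1}$, which vanishes when the constant in $m$ is large. The other two follow from Markov's inequality, since $\int r^{-d}d^dr=O(\ln(1/g))$ between polynomial cutoffs.

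The observables in the theorems are bounded, so we may restrict to regular configurations. For these, $c^m\prec1$ for every constant $c$. A cell of diameter less than $r_0$ holds at most $m$ dipoles, so

$$
\sum_{j\notin C(i)}r_{ij}^{-d}\prec1 \tag{3}
$$

for every $i$, where $C(i)$ is the cluster containing $i$.

## III. Energy relaxation in two and three dimensions

We fix a regular configuration and every parameter except $\omega$. We first show that, for most $\omega$, the processes able to flip the probe have total amplitude about $g^{3/d}$. We then prove that the flip rate is bounded by the square of this amplitude.

### A. Removing off-resonant processes

Write $H=H_0+K$, where $H_0=\sum_CH_C$ contains all terms inside clusters. A *monomial* $\mu$ is a tensor product of matrix units in eigenbases of the $H_C$, taken over a set of clusters called its support. It obeys

$$
[n_0,\mu]=q_\mu\mu,\qquad [H_0,\mu]=(\nu_\mu+q_\mu\omega)\mu,
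$$

with $q_\mu\in\{0,\pm1\}$ and $\nu_\mu$ independent of $\omega$. A product of monomials is zero or a monomial on the union of the supports.

We represent operators by lists $A=\sum a_\mu\mu$, allowing repetitions, and define

$$
|A|_s=\max_C\Big(\sum_{\mu:\,C\in\operatorname{supp}\mu}|a_\mu|^s\Big)^{1/s},\qquad s=d/3\le1.
$$

Then $\|A\|\le N|A|_s$, and $\|A\|\le|A|_s$ if every support contains the probe. Only overlapping monomials contribute to a commutator. Therefore $|[A,A']|_s\le c|A|_s|A'|_s$ when supports contain boundedly many clusters. Each bond of $K$ expands into at most $16^m$ monomials, so (3) gives $|K|_s\prec1$.

Set $b=g^{-\eta/10}$ and divide $[T,2T]$ into cells of unit length. In the cell centered at $x$, write $\omega=x+h$. Call $\mu$ *slow* if $|\nu_\mu+q_\mu x|\le b$, and *fast* otherwise.

We construct $S=S_1+\dots+S_p$, with $S_k$ of degree $k$ in $K$. The degree-$k$ part of $e^SHe^{-S}$ is $[S_k,H_0]+K_k$, where $K_k=\sum a_\mu\mu$ is determined by the earlier $S_j$. Choose

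$$
S_k=\sum_{\mu\ \rm fast}\frac{a_\mu\,\mu}{\nu_\mu+q_\mu\omega}.
$$

This cancels the fast part of $K_k$. The operator $S$ is anti-Hermitian for real $h$. All coefficients are analytic for complex $|h|\le2$, where every denominator has modulus at least $b/2$.

A term of degree $k$ in the transformed Hamiltonian has $k-1$ denominators, so its $s$-norm is $\prec b^{1-k}$. For real $h$, the Taylor remainder of the conjugation is at most $\|\mathrm{ad}_S^{p+1}H\|$. Thus, for a large fixed $p$,

$$
\|e^SHe^{-S}-G(h)\|\prec Nb^{-p}\le g^{10},\qquad \|e^Sn_0e^{-S}-n_0\|\prec1/b, \tag{4}
$$

where $G(h)$ is $H_0$ plus the slow parts of $K_1,\dots,K_p$.

Put $P=n_0$ and $Q=1-P$, and decompose

$$
G(h)=G_0+hP+M(h)+V(h). \tag{5}
$$

Here $V$ collects the monomials with $q_\mu\ne0$. The operators $G_0$ and $M$ commute with $P$, and $M(0)=0$.

A coefficient depends on $h$ only if its monomial has degree at least two and contains the probe. Hence $\|M\|\prec1/b$ for $|h|\le2$. Also, a product of $j$ slow monomials has frequency at most $jb$ at $\omega=x$. Together with the commutator bound, this gives, for each fixed $k\ge0$,

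$$
\|\mathrm{ad}_{G_0}^k\,(G(h)-G_0)\|\prec b^k. \tag{6}
$$

To bound $V$, list every monomial the recursion can generate, ignoring the selection into slow and fast. Majorize each coefficient by taking absolute values and replacing each denominator by $b/2$. The list and its majorants $\bar a_\mu$ are independent of $x$, and the list has $s$-norm $\prec1$. For $v(x)=\sup_{|h|\le2}\|V(h)\|$ we have

$$
v(x)^s\le\sum_{\mu:\,q_\mu\ne0}\bar a_\mu^s\;\mathbf 1\big(|\nu_\mu+q_\mu x|\le b\big).
$$

Each monomial in this sum contains the probe and is slow in at most $2b+1$ of the $1/g$ cells. The average of $v^s$ over cells is therefore $\prec bg$. By Markov's inequality, all but a vanishing fraction of cells satisfy

$$
v\le(b^2g)^{3/d}. \tag{7}
$$

### B. The Golden Rule as an inequality

Equation (7) directly protects the probe up to times $1/v$. To reach $1/v^2$ we average within a cell. The following lemma assumes no decay of bath correlations, and it allows the dressed bath to depend on $h$.

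**Lemma 1.** Let a matrix family of the form (5) be analytic for $|h|\le2$ and Hermitian for real $h$. Suppose that $G_0$ and $M$ are block diagonal with respect to $P$, and that $V$ is off-diagonal. Suppose also that $\|M\|\le1/4$ and $\|V\|\le v\le1/10$ on this disc. Then for all $t\ge0$,

$$
\int_{-1/2}^{1/2}\|Pe^{-iG(h)t}Q\|_2^2\,dh\le c\,v^2t\,\operatorname{rank}Q,
$$

with an absolute constant $c$.

*Proof.* Let $q=\operatorname{rank}Q$, $\mathcal U=e^{-iGt}$ and $\operatorname{Im}G=(G-G^\dagger)/2i$. Taking the determinant on the range of $Q$, define

$$
u(h)=\ln|\det Q\mathcal UQ|-t\operatorname{Im}\operatorname{tr}QG(h).
$$

This function is subharmonic. We bound it above on the half-disc $|h|\le1$, $y=-\operatorname{Im}h\ge0$, and below at one interior point.

Since $M(h)^\dagger=M(\bar h)$ and likewise for $V$, Cauchy's estimate gives $\|\operatorname{Im}M\|\le y/4$ and $\|\operatorname{Im}V\|\le vy$. Because $V$ is off-diagonal, $\operatorname{Im}V\le\frac y2P+2yv^2Q$. Therefore

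$$
\operatorname{Im}G\le Q(\operatorname{Im}M+2yv^2)Q-\tfrac y4P.
$$

The eigenvalues in the first block are at least $-y/4$. So the $q$ largest eigenvalues of $\operatorname{Im}G$ sum to at most $\operatorname{tr}Q\operatorname{Im}M+2qv^2$. That sum bounds the exponential growth rate of the $q$th exterior power of $\mathcal U$, of which $\det Q\mathcal UQ$ is a matrix element. Hence $u\le2qv^2t$ on the half-disc.

Now take $h=-i/2$. The matrix $Y=P\mathcal UQ\,(Q\mathcal UQ)^{-1}$ starts at zero and satisfies

$$
i\dot Y=G_{PQ}+G_{PP}Y-YG_{QQ}-YG_{QP}Y.
$$

The linear terms damp $Y$ at a rate of at least $y-y/4-y/4=1/4$. Thus

$$
\frac{d^+}{dt}\|Y\|\le v-\tfrac14\|Y\|+v\|Y\|^2.
$$

The right side is negative at $\|Y\|=8v$, so $Y$ exists and $\|Y\|\le8v$ for all times. The identity

$$
\frac d{dt}\ln|\det Q\mathcal UQ|=\operatorname{Im}\operatorname{tr}(G_{QQ}+G_{QP}Y)
$$

then gives $u(-i/2)\ge-8qv^2t$.

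The function $2qv^2t-u$ is thus nonnegative and superharmonic on the half-disc, and is at most $10qv^2t$ at $-i/2$. Harmonic measure from that point has density bounded below on $[-1/2,1/2]$. It follows that $\int_{-1/2}^{1/2}(-u)\,dh\le cqv^2t$. For real $h$, with $s_j$ the singular values of $Q\mathcal UQ$,

$$
-2u=-\sum_j\ln s_j^2\ge\sum_j(1-s_j^2)=\|P\mathcal UQ\|_2^2.\qquad\blacksquare
$$

### C. Thermal averaging

Let $\rho_0=e^{-G_0/T}/Z_0$. Changing a Hamiltonian by $\delta H$ changes its Gibbs state by at most $2\|\delta H\|/T$ in trace norm. So (4) gives, for $t\le g^{-3}$,

$$
\langle(n_0(t)-n_0)^2\rangle=\big\|[P,e^{-iG(h)t}]\,\rho_0^{1/2}\big\|_2^2+o(1).
$$

Lemma 1 concerns an unweighted trace, so we divide the spectrum into shells of nearly constant Boltzmann weight. Let $\pi_j$ project onto $jT\le G_0<(j+1)T$, and put $\Pi_j=\pi_{j-1}+\pi_j+\pi_{j+1}$. These projectors commute with $P$, and the compressed family $\Pi_jG(h)\Pi_j$ satisfies the hypotheses of Lemma 1. Call its propagator $\mathcal U_j$.

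Appendix 1 shows that $\mathcal U_j$ agrees with $e^{-iGt}$, up to a uniform $o(1)$, on every eigenvector of $G_0$ in shell $j$. Unitarity gives $\|[P,\mathcal U_j]\|_2^2=2\|P\mathcal U_jQ\|_2^2$. Summing over a joint eigenbasis of $G_0$ and $P$, we obtain

$$
\int_{-1/2}^{1/2}\langle(n_0(t)-n_0)^2\rangle\,dh\le\frac{cv^2t}{Z_0}\sum_je^{-j}\operatorname{rank}\Pi_j+o(1)\le c'v^2t+o(1).
$$

In cells obeying (7), and for $t\le g^{-6/d+\eta}$, we have $v^2t\le b^6g^\eta\to0$. This proves Theorem 1.

## IV. Dephasing in three dimensions

Section III treats the local fields as uncertain by an amount of order one. To control dephasing we must resolve resonances of width about $g$. We do this by expanding the evolution in the clusters that participate, solving each finite collection exactly.

### A. Expansion in clusters

Let $\tau=g^{-1+\eta}$, $\mathcal L=[H,\cdot\,]$ and $\operatorname{Im}z=-1/\tau$. For $0\le t\le\tau$,

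$$
O(t)\equiv\sigma_0^+(t)-e^{i\phi t}\sigma_0^+=\int\frac{dz}{2\pi i}\,e^{izt}\big[(z-\mathcal L)^{-1}-(z-\phi)^{-1}\big]\sigma_0^+. \tag{8}
$$

We estimate this in the thermal $L^1$ norm $\|A\|_\rho=\operatorname{tr}|\rho^{1/2}A\rho^{1/2}|$ [12]. This norm is invariant under time evolution, so $\|(z-\mathcal L)^{-1}A\|_\rho\le\tau\|A\|_\rho$.

For a union of clusters $X$, define the fields $h_x=\varepsilon_x+\sum_{y\notin X}U_{xy}n_y$ for $x\in X$. Let $H_X(h)$ be (1) restricted to $X$ with energies $h_x$, and let $\mathcal L_X=[H_X(h),\cdot\,]$.

If $Y(h)$ is a matrix on $X$ depending on these fields, then $\mathcal LY=\mathcal L_XY+\sum_V[V,Y]$. The sum runs over the hopping terms not contained in $X$, grouped as follows:

- **(a)** all hops between $X$ and a new cluster $C$;
- **(b)** all hops inside a new cluster $C$;
- **(c)** all hops between two new clusters $C,C'$.

Each choice enlarges $X$ by the set $B=C$ or $B=C\cup C'$. In terms of the fields of the enlarged set, the previous operator reads $Y(h+Un_B)$, where $(Un_B)_x=\sum_{y\in B}U_{xy}n_y$.

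Starting from $X_0=\{0\}$, define for each sequence of choices

$$
Y_0=\frac{\sigma_0^+}{z-h_0},\qquad Y_k=(z-\mathcal L_{X_k})^{-1}[V_k,Y_{k-1}].
$$

Iterating the resolvent identity gives the exact expansion

$$
(z-\mathcal L)^{-1}\sigma_0^+=Y_0+\sum_{k=1}^{p-1}\sum_{\rm seq.}Y_k+(z-\mathcal L)^{-1}\sum_{\rm seq.}[V_p,Y_{p-1}]. \tag{9}
$$

The order $p$ is fixed. All these matrices therefore have dimension $\prec1$, and their usual matrix norms agree up to factors $\prec1$.

Define

$$
\mathcal N_k=\sup_{\sum|\zeta_x|\le y_k}\ \mathbb E_a\int_{|h_x|\le(2+p-k)\Lambda}\ \prod_{x\in X_k}\frac{dh_x}{\Lambda}\ \|Y_k(h+i\zeta)\|_2,\qquad y_k=\frac{p+1-k}{2(p+1)\tau},
$$

where $\mathbb E_a$ averages over the amplitudes. Appendix 2 shows that the average of $\|Y_k\|_\rho$ over energies and amplitudes is $\prec\mathcal N_k$.

### B. The cost of one step

For a step from $X$ to $X\cup B$, let $u$ be the sum of $r^{-3}$ over pairs joining $X$ to $B$. In case (c), let $w$ be the same sum between $C$ and $C'$. By (3), $u,w\prec1$. Let $J_B$ be the sum of $r^{-3}$ over pairs lying within one cluster of $B$, and set $\kappa=\min(J_B,1/g)$.

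**Lemma 2.** In cases (a), (b) and (c) respectively,

$$
\mathcal N_k\prec g\tau\,\mathcal N_{k-1}\times\big\{u,\quad u\kappa,\quad uw(1+\kappa)\big\}.
$$

*Proof.* Write $\mathbb E_B$ for the integral over fields and amplitudes inside $B$. Let $z'$ be any number with $\operatorname{Im}z'=-1/\tau$. We use three facts.

*(i) Transfer of excitations.* Suppose a Hamiltonian conserves the number $N_C$ of excitations in $C$. A uniform shift of the fields on $C$ leaves its eigenvectors fixed. It moves any transition frequency $\nu$ that changes $N_C$ at a nonzero integer rate. Integrating over that shift, $|z'-\nu|^{-1}$ has average $\prec g$, and the event $|\nu|<x$ has weight $\prec gx$.

*(ii) Scaling.* Let $f$ be a matrix on $B$ that is unchanged when all fields and amplitudes in $B$ are multiplied by a common positive factor. Let $\operatorname{dist}(f)$ be its distance from the matrices commuting with $H_B$. Then

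$$
\mathbb E_B\|(z'-\mathcal L_B)^{-1}\mathcal L_Bf\|_2\prec\mathbb E_B\operatorname{dist}(f). \tag{10}
$$

To see this, bound the integrand by $\sum|f_{ab}|\,|\nu_{ab}|/|z'-\nu_{ab}|$ in the eigenbasis of $H_B$. The $D\prec1$ parameters are uniformly distributed in a box centered at zero. Along a ray in that box, $f_{ab}$ is constant and $\nu_{ab}=r\hat\nu$. Equation (10) follows from

$$
\int_0^Rr^{D-1}\frac{r|\hat\nu|\,dr}{|z'-r\hat\nu|}\le cR^D\ln(2+\tau R|\hat\nu|)\prec\int_0^Rr^{D-1}dr.
$$

*(iii) Isolated levels.* Let a rank-one eigenprojection have gap $\Delta$, and perturb the Hamiltonian by $V'$. The projection is within $c\min(1,\|V'\|/\Delta)$ of a matrix commuting with the new Hamiltonian. Take the perturbed eigenprojection if $\Delta\ge4\|V'\|$, and zero otherwise.

We first decouple $B$ from $X$. At the complex fields in $\mathcal N_k$, the resolvent $(z-\mathcal L_{X\cup B})^{-1}$ has norm at most $2\tau$ on Hilbert–Schmidt space. Moreover, $\mathcal L_{X\cup B}$ differs from $\mathcal L_X+\mathcal L_B$ at real fields by at most $cu+1/\tau$. For $A=[V_k,Y_{k-1}]$, the resolvent identity gives

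$$
\|Y_k\|_2\le c(1+u\tau)\,\|(z-\mathcal L_X-\mathcal L_B)^{-1}A\|_2. \tag{11}
$$

In case (a), $A$ changes $N_C$ by $\pm1$ and is independent of the fields on $C$. Fact (i) gives the factor $(1+u\tau)gu\prec g\tau u$.

In cases (b) and (c), let $\pi_\sigma$ project onto the occupation configuration $\sigma$ of $B$. Since $\sum\pi_\sigma=1$,

$$
A=\sum_\sigma\big(Y_{k-1}(h+U\sigma)-Y_{k-1}(h)\big)\otimes[V_k,\pi_\sigma].
$$

The difference has integrated norm at most $c\min(1,u\tau)\mathcal N_{k-1}$. For small $u\tau$, this is Cauchy's estimate for $\xi\mapsto Y_{k-1}(h+\xi U\sigma)$ on the circle $|\xi|=(y_{k-1}-y_k)/u$. Otherwise it is the triangle inequality.

The difference is independent of the parameters inside $B$. Expand it in eigenoperators of $\mathcal L_X$, which replaces $z$ by some $z'$. Using (11) and $(1+u\tau)\min(1,u\tau)\le2u\tau$, we get

$$
\mathcal N_k\prec u\tau\,\Gamma\,\mathcal N_{k-1},\qquad \Gamma=\sup_{\sigma,z'}\mathbb E_B\|(z'-\mathcal L_B)^{-1}[V_k,\pi_\sigma]\|_2 .
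$$

A *sector* will mean a subspace with a fixed excitation number in each cluster of $B$. Let $\Delta$ be the smallest spacing between diagonal energies of $H_B$ in the sector of $\sigma$. Each spacing depends on some field with coefficient $\pm1$. So $\Delta<x$ has weight $\prec gx$, and

$$
\mathbb E_B\min(1,J_B/\Delta)\prec g\kappa. \tag{12}
$$

In case (b), $[V_k,\pi_\sigma]=\mathcal L_B\pi_\sigma$. Facts (ii) and (iii), with (12), give $\Gamma\prec g\kappa$.

In case (c), put $H_B^0=H_B-V_k$, which preserves sectors. Apply (iii) to $\pi_\sigma$ within its sector, with the hopping inside the clusters as perturbation. This gives a matrix $f$ that commutes with $H_B^0$ and obeys $\|\pi_\sigma-f\|\le c\min(1,J_B/\Delta)$. It is invariant under scaling and under uniform shifts of either cluster. Now write

$$
[V_k,\pi_\sigma]=\mathcal L_Bf+[V_k,\pi_\sigma-f].
$$

When $f\ne0$, its eigenvalue is at least $\Delta/2$ from the others in its sector. Its distance to other sectors is controlled by (i). Its gap is therefore below $x$ with weight $\prec gx$. By (ii) and (iii), the first term contributes $\prec gw$ to $\Gamma$.

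For the second term, replace $H_B$ by $H_B^0$ in the resolvent, at the cost of a factor $1+cw\tau\prec\tau$. This term changes $N_C$ and is independent of the uniform shift on $C$. Integrate over that shift using (i), and then over the remaining variables as in (12). The contribution is $\prec\tau\cdot gw\cdot g\kappa\le gw\kappa$. Hence $\Gamma\prec gw(1+\kappa)$. $\blacksquare$

### C. Summing the expansion

Expand the factors $u,w,\kappa$ into sums over pairs of dipoles, bounding each summand by $\psi(r)=\min(r^{-3},1/g)$. The selected pairs that join clusters form a tree on the clusters, and each cluster has at most one selected internal pair.

Complete this graph to a tree on the selected dipoles by adding edges inside clusters. These edges have length at most $mr_0\le1$, so $\psi\ge1$ on them. The sum over sequences of length $k$ is then at most a constant times a sum over trees on $O(k)$ distinct dipoles, rooted at the probe, with weight $\psi$ on each edge. Its Poisson average is at most

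$$
c\Big(1+\int_{r\le2L}\psi(r)\,d^3r\Big)^{O(k)}\prec1.
$$

The order-$k$ sum in (9) therefore has averaged thermal norm $\prec(g\tau)^k\mathcal N_0$.

On regular configurations, $\|H\|$ is bounded by a power of $1/g$. The integrand in (8) is $O(\|H\|/|z|^2)$ at large $z$. We can thus restrict to $|\operatorname{Re}z|\le g^{-\beta}$ with error $O(g)$, for a large $\beta$ independent of $p$. Over this range $\int\mathcal N_0\,|dz|\prec1$.

Since $[V_p,Y_{p-1}]=(z-\mathcal L_{X_p})Y_p$, the last term of (9) contributes $\prec\tau g^{-\beta}(g\tau)^p$. This is negligible for large $p$. Altogether,

$$
\overline{\|O(t)\|_\rho}\prec g\tau=g^\eta. \tag{13}
$$

Appendix 3 converts (13) into the statement about correlation functions, which proves Theorem 2.

## V. Slabs and fixed polarization

The proof of Theorem 1 needs only upper bounds on the couplings. For a slab of thickness $\ell$, we may therefore use either the true positions or their projections onto the plane. Restoring units,

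$$
\frac1{T_1}\le T^{-o(1)}\min\Big[\frac{(Jn)^3}{T^2},\ \frac{J^4(n\ell)^6}{T^3}\Big].
$$

Each entry applies when the corresponding parameter $g$ vanishes as a power of $T$.

The proof also places no condition on the energies of the other dipoles. It remains valid if the temperature exceeds the width $W$ of the probe's frequency window, with $g=\mathcal E/W$. It therefore allows a chemical potential, infinite temperature at fixed polarization, and lattice positions. For two-dimensional arrays of molecules or spin defects it gives

$$
1/T_1\le\mathcal E\,(\mathcal E/W)^{3-o(1)}.
$$

## VI. Discussion

We have bounded the relaxation rate of thermal dipoles in two and three dimensions, and their dephasing rate in three. To assess the bounds we use the resonance argument of Burin and coworkers [1,2,5]. The rest of this paragraph is heuristic. A thermal dipole has $(\mathcal E/\Omega)^{d/3}$ thermal neighbors with coupling above $\Omega$, and each is resonant with probability $\Omega/T$. The fraction of thermal dipoles in pairs of splitting $\Omega$ is then

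$$
F(\Omega)\sim(\Omega/T)(\mathcal E/\Omega)^{d/3}.
$$

Such pairs begin to detune one another when $F(\Omega)(\mathcal E/\Omega)^{d/3}\sim1$. At that scale $1/T_2\sim\Omega$ and $1/T_1\sim F\Omega$. This gives $(1/T_2,1/T_1)\sim\mathcal E(g,g^2)$ for $d=3$ and $\mathcal E(g^3,g^5)$ for $d=2$, which is the last column of Table I.

This counting also locates the disagreement with Ref. [6]. There, the density of active pairs of size $R$ is taken to be $T^\gamma R^{d-3}$. The second member of a pair must also have energy of order $T$, which supplies a further density-of-states factor $T^{\gamma-1}$. For $\gamma=1$ that factor is absent, and the estimates above agree with Ref. [6].

In three dimensions both proved exponents equal the estimated ones. No higher-order process can therefore be faster, by a power of $T$, than the estimate based on resonant pairs. In two dimensions we have shown that a typical excitation survives up to the estimated time scale of the resonant network.

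Gaining the remaining factor $g^2$ in two dimensions, and proving the corresponding dephasing law, remain open. The main obstacle is that many short resonant pairs lie within the network spacing, so their static fields must be resummed. It would also be valuable to remove the restriction on sample size and to control the elimination of high-energy dipoles.

## Appendix: Estimates in the Gibbs state

### 1. Energy shells

Let $\varphi$ be a normalized eigenvector of $G_0$ in shell $j$, with eigenvalue $E$. For real $h$, put

$$
\Xi=G(h)-G_0,\qquad D=(G_0-E)/b,\qquad D'=D+\Pi_j\Xi\Pi_j/b.
$$

By (6), every fixed-order nested commutator of $D$ with $\Xi$ or $\Pi_j\Xi\Pi_j$ has norm $\prec1$. Moving factors of $D$ to the right gives

$$
D'^{\,l}=D^l+\sum_{l'<l}B_{ll'}D^{l'},\qquad\|B_{ll'}\|\prec1.
$$

This triangular system can be inverted with the same bounds. The norms $\sum_{l\le k}\|D^l\cdot\|$ and $\sum_{l\le k}\|D'^{\,l}\cdot\|$ are thus equivalent up to factors $\prec1$.

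The first norm equals one on $\varphi$, and $\Xi$ increases it by a factor $\prec1$. The second is conserved by $\mathcal U_j$. Hence $\|D^k\Xi\,\mathcal U_j\varphi\|\prec1$ at all times. Since $|D|\ge T/b$ on the range of $1-\Pi_j$, Duhamel's formula gives

$$
\|(e^{-iGt}-\mathcal U_j)\varphi\|\le t\sup_{t'}\|(1-\Pi_j)\Xi\,\mathcal U_j(t')\varphi\|\prec t\,(bg)^k.
$$

For large $k$ this vanishes uniformly for $t\le g^{-3}$.

### 2. Averaging over energies

Let $Y(h)$ be a matrix on $X$ and put $F(h)=\|Y(h)\|$. Writing $Y=F^{1/2}Y'F^{1/2}$ with $\|Y'\|\le1$ shows that $\|Y\|_\rho\le\operatorname{tr}\rho F$. To average this, we must account for the dependence of $\rho$ on the energies in $X$.

Fix all other parameters and divide the range of these energies into cubes of side $T$. In one cube write $\varepsilon=\varepsilon^*+Tw$, with $w\in[0,1]^X$. Let $Z_*$ be the partition function at $w=0$. For complex $w$, the Dyson series and Hölder's inequality give

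$$
\|e^{-H/2T}\|_2\le e^{\sum|w_x|/2}Z_*^{1/2}.
$$

By Cauchy's estimate on $|w_x|=2$, the Taylor coefficients $\xi_{\mathbf k}$ of $e^{-H/2T}$ obey $\sum\|\xi_{\mathbf k}\|_2\le(2e)^{|X|}Z_*^{1/2}$. Throughout the cube, Cauchy–Schwarz gives

$$
e^{-H/T}\le\Big(\sum_{\mathbf k}\|\xi_{\mathbf k}\|_2\Big)\sum_{\mathbf k}\frac{\xi_{\mathbf k}\xi_{\mathbf k}^\dagger}{\|\xi_{\mathbf k}\|_2}.
$$

The partition function is at least $e^{-|X|}Z_*$. So $\rho\le c^{|X|}\rho_*$ for a density matrix $\rho_*$ independent of $w$.

We can now integrate $F$ over the cube for each configuration of the spins outside $X$. By (3), their fields translate the cube by less than $T$ in each coordinate. The cubes enlarged by this amount cover any point at most $3^{|X|}$ times. The joint density of the energies is $\prec\Lambda^{-|X|}$, and $c^{|X|}\prec1$. The average of $\operatorname{tr}\rho F$ is therefore $\prec\int_{|h_x|\le2\Lambda}F\prod dh_x/\Lambda$, as required.

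### 3. Correlation functions

The operators $\sigma_0^\pm(t)$ and $e^{\pm i\phi t}\sigma_0^\pm$ satisfy $\|[H,A]\|\le cT$ for $t\le\tau$. For the latter we use $\|[H,\phi]\|\prec1$, which follows from (3) and regularity condition 3.

Let $A_\chi$ be the time average of $A$ against a normalized Gaussian of width $1/(\chi T)$. Then $\|A-A_\chi\|\le c/\chi$. Shifting the contour shows that, for $|a|\le1/2$, the operator $\rho^{-a}A_\chi\rho^a$ is a time average of $A$ with total absolute weight at most $e^{\chi^2}$.

Telescope the error in Theorem 2 into $l$ products, each containing one factor $O$ or $O^\dagger$. Replace every factor by its Gaussian average, at a cost $O(1/\chi)$. Then move $\rho^{1/2}$ through the factors to the right of $O_\chi$. Each product has expectation at most

$$
ce^{c\chi^2}\|O_\chi\rho^{1/2}\|_2\le ce^{c'\chi^2}\|\rho^{1/4}O\rho^{1/4}\|_2\le ce^{c'\chi^2}\big(2\|O\|_\rho\big)^{1/2}.
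$$

The same bound holds for $O^\dagger$. Average over disorder and use (13), taking first $g\to0$ and then $\chi\to\infty$.
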